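\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\one}{\mathbf{1}}

\title{Linear scaling for self-consistent electronic structure\\ with long-range Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decay bounds for density matrices explain why one step of a self-consistent field calculation can be performed at a cost proportional to the system size $n$. They do not control the number of steps, which for standard iterations can grow like a power of $n$. We prove that the whole nonlinear problem has nearly linear complexity. For the discrete reduced Hartree--Fock model with unscreened Coulomb interaction at inverse temperature $\beta$, an explicit iteration started from the zero potential reaches accuracy $\varepsilon$ in $O(\beta^4\log^3(n\beta/\varepsilon))$ steps. No periodicity, smallness, stability or screening is assumed. Hence the self-consistent density matrix of every such system at positive temperature, and of every insulator at zero temperature, can be computed with $n\,{\rm polylog}(n/\varepsilon)$ operations. For insulators, only the solution needs to have a gap. Nearly linear cost at any fixed accuracy per site is also obtained for metals at zero temperature and for Kohn--Sham equations with nonconvex exchange-correlation terms.
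\end{abstract}

\section{Introduction}

In mean-field theories of electronic structure, the electrons occupy the low-lying states of a one-particle Hamiltonian, and this Hamiltonian contains the electrostatic potential of the electrons themselves. The resulting nonlinear equation is solved by a self-consistent field (SCF) iteration. Each step requires the density matrix of the current Hamiltonian, and the total cost is the cost of a step times the number of steps.

The first factor is well understood. In line with Kohn's nearsightedness principle \cite{Kohn}, the density matrix of a sparse Hamiltonian decays exponentially if there is a spectral gap or if the temperature is positive. Benzi, Boito and Razouk \cite{BBR} proved this in great generality, with constants independent of the system size. Their aim was to put linear scaling methods \cite{Goe} on a rigorous footing, in response to Le Bris's observation \cite{LeB} that these methods lacked a numerical analysis.

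The second factor is not controlled by such bounds. The Coulomb interaction has infinite range, and in a sample of diameter $L$ it amplifies a smooth error in the density by a factor of order $L^2$. In metals this produces the instability known as charge sloshing. The classical remedy for homogeneous metals is unsuitable for insulators and for systems that mix metallic, insulating and empty regions \cite{HL}. Nor can one simply cut the system into pieces, since an insulator screens a charge only partially \cite{CL}. Finally, the Hamiltonians met during the iteration need not have a gap even if the final one does. To our knowledge it has remained unproved that a self-consistent calculation with Coulomb forces can be completed in nearly linear time.

The main goal of this paper is to prove that it can. We work at the discrete level, as in \cite{BBR}, and obtain a globally convergent iteration whose length is polylogarithmic in the size and in the inverse accuracy. Three estimates make this possible.
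\begin{enumerate}
\item The self-consistent potential is $O(\log n)$ in the maximum norm, whatever the arrangement of the atoms. The trivial bound is $O(L^2)$.
\item Up to a factor independent of $n$, the Jacobian of the SCF equation is equivalent to the Laplacian plus the local density of states at the Fermi level.
\item This equivalent operator changes by a bounded factor when the potential changes by $O(1/\beta)$ at every site simultaneously.
\end{enumerate}
The last two estimates let us solve the problem approximately in a box of side $O(1/\beta)$ in the space of potentials. The first says that the solution is only a few boxes away.

Section~\ref{s:back} recalls the model and section~\ref{s:rel} discusses earlier work. Our assumptions are listed in section~\ref{s:norm}. The main results are stated in section~\ref{s:main} and proved in section~\ref{s:proofs}. Section~\ref{s:metal} treats systems without a gap at zero temperature, and section~\ref{s:other} treats exchange-correlation terms and other discretizations of the Coulomb kernel. Section~\ref{s:concl} lists what remains open.

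\section{Background on self-consistent field theory}\label{s:back}

Let $X$ be the vertex set of a connected graph with $n\ge2$ sites. The site $x$ carries $b_x\ge0$ orthonormal orbitals and an ionic charge $m_x$. We put $N=\sum_xb_x$ and write $x(i)$ for the site of orbital $i$. A vector $u\in\R^X$ acts on the orbitals as the diagonal matrix $U=\diag(u_{x(i)})$; likewise $v,w$ act as $V,W$. The density of an $N\times N$ matrix $P$ is $\rho(P)_x=\sum_{x(i)=x}P_{ii}$.

The discrete Poisson operator is the symmetric matrix $A$ with
\begin{equation}\label{e:A}
u^TAu=\sum_{\text{edges }xy}a_{xy}(u_x-u_y)^2+\sum_xa_xu_x^2,\qquad a_{xy}>0,\quad a_x\ge0.
\end{equation}
On a grid with $a_x=0$ this is the finite difference Laplacian, whose inverse is the Coulomb kernel. Positive $a_x$ at boundary sites give Dirichlet conditions. Given a Hermitian matrix $H_0$ and a temperature $T=1/\beta$, the reduced Hartree--Fock model consists in minimizing
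\begin{equation}\label{e:E}
E_T(P)=\Tr(H_0P)+\tfrac12q^TA^{-1}q+T\Tr\big[P\log P+(I-P)\log(I-P)\big]
\end{equation}
over $0\preceq P\preceq I$, where $q=\rho(P)-m$. The middle term means $\sup_v(v^Tq-\frac12v^TAv)$. If $A$ is singular, it is finite only for neutral $q$, and this fixes the number of electrons. For $T=0$ we write $E_0$. Models of this form include real-space Hartree calculations, and they are the prototype of self-consistent charge tight binding \cite{Els}.

Introduce the functions
\[
\psi(\lambda)=T\log(1+e^{-\beta\lambda}),\qquad f=-\psi'=\frac1{1+e^{\beta\lambda}},\qquad g=\psi''=\frac{\beta}{4\cosh^2(\beta\lambda/2)} .
\]
For a potential $v\in\R^X$ let $H(v)=H_0+V$, $P(v)=f(H(v))$ and $\rho(v)=\rho(P(v))$. The chemical potential is absorbed in $H_0$ or, when $A$ is singular, in the constant part of $v$. The \emph{SCF equation}
\begin{equation}\label{e:scf}
Av=\rho(v)-m
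\end{equation}
states that $v$ is a critical point of the dual functional (see, e.g., \cite{Nier})
\[
\F(v)=\tfrac12v^TAv+m^Tv+\Tr\psi(H(v)).
\]
Let $\lambda_i$ be the eigenvalues of $H(v)$, and let $U_{ij}$ be the entries of $U$ in a corresponding orthonormal eigenbasis. Second-order perturbation theory gives
\begin{equation}\label{e:hess}
u^T\nabla^2\F(v)u=u^TAu+\chi_v(u),\qquad \chi_v(u)=\sum_{i,j}|U_{ij}|^2\,\bar g(\lambda_i,\lambda_j),
\end{equation}
where $\bar g(\lambda,\lambda')\in(0,\beta/4]$ is the mean value of $g$ between $\lambda$ and $\lambda'$. Thus $\F$ is strictly convex. If $0<\sum_xm_x<N$, it tends to $+\infty$ along every ray, so \eqref{e:scf} has exactly one solution $v^*$. We put $P^*=P(v^*)$.

The Legendre transforms of the last two terms of \eqref{e:E} give
\begin{equation}\label{e:dual}
E_T(P)\ge-\F(v)\quad\text{for all }P,v,
\end{equation}
with equality at $(P^*,v^*)$. Hence $P^*$ minimizes $E_T$. The convex function $H\mapsto\Tr\psi(H)$ has Hessian at most $\beta/4$ in the Frobenius norm, and so its conjugate, the entropy term, is $4T$-strongly convex. The standard inequalities for such functions yield
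\begin{align}
\F(v)-\F(v^*)&\ge\tfrac12(v-v^*)^TA(v-v^*)+2T\|P(v)-P^*\|_F^2,\label{e:err}\\
E_T(P)-E_T(P^*)&\ge2T\|P-P^*\|_F^2.\label{e:strong}
\end{align}
Finally, the \emph{local density of states} at the Fermi level is the vector
\[
D(v)=\rho\big(g(H(v))\big)\ge0 .
\]

\section{Related work}\label{s:rel}

Earlier results fall into three groups.

The first group concerns a single SCF step. Besides \cite{BBR,Goe}, we mention the incomplete selected inversion method of Etter \cite{Ett} and the analyses of localized and randomized methods in \cite{MB,WCBB}. In all of these the Hamiltonian is given.

The second group concerns convergence of the iteration. The optimal damping algorithm of Canc\`es and Le Bris \cite{CLB} converges globally, but no rate uniform in $n$ is known. The rates in \cite{CKL,LWWUY} require gap conditions and depend on the size of the interaction kernel. Two results are closest to ours. Levitt \cite{Lev} proved that Kerker's preconditioner \cite{Ker} gives convergence for a small defect in a perfect crystal at positive temperature. Cai and Lindsey \cite{CaiL} obtained nearly linear complexity for a stochastic mirror descent method in the Hartree model. Their analysis covers the limit of a complete basis, which ours does not. However, their bounds are polynomial in $1/\varepsilon$ and involve the norm of the interaction kernel, which is bounded for a screened (Yukawa) interaction but is of order $L^2$ for the Coulomb one. Locality of self-consistent tight binding has been proved for screened interactions under a stability hypothesis \cite{Tho}.

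The third group consists of preconditioners for inhomogeneous systems, derived from physical arguments and tested numerically. Lin and Yang \cite{LY} proposed elliptic operators with variable coefficients. Herbst and Levitt \cite{HL} proposed to take the local density of states as the coefficient. Our preconditioner is a variant of theirs, and Lemma~\ref{l:ldos} proves that it works for every system in our class.

We also borrow from other fields. Newton steps confined to a box, combined with a small exponential penalty, were used for matrix scaling in \cite{ALOW,CMTV}, and section~\ref{s:conv} follows the scheme of \cite{CMTV}. That paper solves the box-constrained subproblem with vertex sparsifiers; Lemma~\ref{l:step} gives a direct construction, modelled on additive multilevel methods \cite{BPX}. The filter $\tanh(s)/s$ in Lemma~\ref{l:stab} comes from Hastings's quantum belief propagation \cite{Has}. The outer loop in section~\ref{s:xc} is the concave--convex procedure \cite{YR}.

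\section{Normalizations and scalings}\label{s:norm}

We consider the thermodynamic limit, in which $n$ grows while the local structure stays bounded. Fix integers $\Delta\ge2$ and $b,r,d\ge1$, and a number $c_0\ge1$. Distances are measured in the graph.
\begin{enumerate}
\item[(A1)] Every site has at most $\Delta$ neighbors, $c_0^{-1}\le a_{xy}\le c_0$, and $0\le a_x\le c_0$.
\item[(A2)] $b_x\le b$, $\|H_0\|_2\le c_0$, and $[H_0]_{ij}=0$ if $\dist(x(i),x(j))>r$.
\item[(A3)] $0\le m_x\le b_x$ for all $x$, and $1\le\sum_xm_x\le N-1$.
\item[(A4)] A ball of radius $s\ge1$ contains at most $c_0s^d$ sites.
\end{enumerate}
Assumption (A3) says that the orbitals of a site have room for the electrons that would neutralize it, and that there is at least one electron and one hole. Sites with $b_x=0$ or $m_x=0$ are allowed, so the system may contain arbitrary empty regions. Assumption (A4) is used only to count operations.

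Throughout, $\beta\ge1$, $0<\varepsilon\le\frac12$, and
\[
\ell=\log(n\beta/\varepsilon).
\]
The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $\Delta,b,r,d,c_0$. Cost is measured in arithmetic operations.

We record one consequence of (A1) and (A2). We have $\|[H_0,U]\|_F^2=\sum_{i,j}|[H_0]_{ij}|^2(u_{x(i)}-u_{x(j)})^2$. Write each difference as a sum along a path of length at most $r$. Each edge is used a bounded number of times, so there is a constant $c_1$ with
\begin{equation}\label{e:comm}
\|[H_0,U]\|_F^2\le c_1\,u^TAu\qquad\text{for all }u\in\R^X .
\end{equation}

\section{Linear scaling results}\label{s:main}

\subsection{Bounds for the potential}

The first result shows that the electrons never allow large voltages to build up. It is stated with an additional external potential, which is needed only in section~\ref{s:kernel}.

\begin{theorem}\label{t:pot}
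Assume {\rm(A1)--(A3)}. If $\|v^{\rm ext}\|_\infty\le K$ and $Av=\rho(v+v^{\rm ext})-m$, then $\|v\|_\infty\le K+C\log n$. In particular,
\[
\|v^*\|_\infty\le R_0:=C\log n,
\]
uniformly in $\beta\ge1$.
\end{theorem}

The logarithm is necessary. If $H_0=0$, $a_x=0$, $b_x=1$ and $m_x=1/n$, then $v^*_x=T\log(n-1)$.

\subsection{The iteration}

Set
\[
\kappa=1+c_1\beta^3,\qquad \delta=\frac1{3\beta},\qquad \nu=\frac{\varepsilon}{2n\cosh R_0},\qquad \Lambda=C(n+\beta^3),
\]
where the constant in $\Lambda$ is fixed in section~\ref{s:conv}. Let $J$ be the least integer $\ge2$ with $2^{J-1}\ge\Lambda/\nu$, and let $t_j=2^j/\Lambda$ for $0\le j<J$. Then $J=O(\ell)$. The map $\clip$ replaces each component of a vector by the nearest point of $[-\delta,\delta]$.

Start from $v=0$ and repeat the following steps, in which $\sinh$ and $\cosh$ act componentwise.
\begin{enumerate}
\item Compute $\rho(v)$ and $D(v)$. Form the residual and the preconditioner
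\begin{equation}\label{e:M}
h=Av+m-\rho(v)+\nu\sinh v,\qquad M(v)=\kappa A+\diag\big(D(v)+\nu\cosh v\big).
\end{equation}
\item With $S_j=(I+t_jM(v))^{-1}$, replace $v$ by $v+w$, where
\begin{equation}\label{e:w}
w=\frac1J\sum_{j=0}^{J-1}S_j\,\clip(-2t_jS_jh).
\end{equation}
\end{enumerate}
Without clipping, $w$ would be comparable to the damped preconditioned step $-M^{-1}h/J$. Clipping each scale separately is what makes the method converge globally.

\begin{theorem}\label{t:iter}
Assume {\rm(A1)--(A3)}. After $O(\beta^4\ell^3)$ steps the iterate satisfies
\[
\F(v)-\F(v^*)\le\varepsilon .
\]
All iterates satisfy $\|v\|_\infty=O(\ell)$. These conclusions remain true if $\rho$, $D$ and the products with $S_j$ are computed with errors at most $(\varepsilon/n\beta)^{C}$.
\end{theorem}

\subsection{Systems at positive temperature}

\begin{theorem}\label{t:cost}
Assume {\rm(A1)--(A4)}. There is a randomized algorithm which, given $A,H_0,m,\beta,\varepsilon$, returns $\min E_T$ to within $\varepsilon$ and a sparse matrix $0\preceq\tilde P\preceq I$ with $\|\tilde P-P^*\|_F\le\varepsilon$. Its expected number of operations is at most
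\[
n\,\beta^{d+5}\,\ell^{O(1)} .
\]
\end{theorem}

The error is the total Frobenius error, not the error per site. Randomness enters only through the solver for diagonally dominant linear systems.

\subsection{Systems with gap}

\begin{theorem}\label{t:gap}
Assume {\rm(A1)--(A4)} and let $0<\gamma\le1$. Suppose that there is a potential $v_0$ such that $H(v_0)$ has no eigenvalue in $(-\gamma,\gamma)$, and such that its negative spectral projector $P_0$ satisfies $Av_0=\rho(P_0)-m$. Then, given only $A,H_0,m,\gamma,\varepsilon$, one can compute $E_0(P_0)$ to within $\varepsilon$ and a sparse matrix $\tilde P$ with $\|\tilde P-P_0\|_F\le\varepsilon$. The expected number of operations is at most
\[
n\,\gamma^{-(d+5)}\log^{O(1)}\frac{n}{\gamma\varepsilon}.
\]
\end{theorem}

The hypothesis says that the self-consistent ground state is an insulator. No gap is required of $H_0$ or of any intermediate Hamiltonian, and no approximation to $v_0$ is supplied.

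\section{Proofs}\label{s:proofs}

\subsection{Proof of the potential bound}

The idea is that electrons can enter a region of high potential only by tunneling from its boundary, and a charge that lies close to the boundary cannot create a large voltage.

\begin{proof}[Proof of Theorem~\ref{t:pot}]
It suffices to bound $v$ from above. Indeed, the substitution $(H_0,v,v^{\rm ext},m_x)\mapsto(-H_0,-v,-v^{\rm ext},b_x-m_x)$ replaces $P$ by $I-P$ and preserves the equation and the assumptions.

Write $H=H(v+v^{\rm ext})$ and $\rho=\rho(v+v^{\rm ext})$. Put
\[
e_0=T\log(bn^2),\qquad K_0=c_0\big(b\Delta^{r+1}(4\Delta)^r\big)^{1/2},\qquad K_1=K+K_0+e_0,
\]
and let $Z=\{x:v_x\le K_1\}$. This set is not empty. Otherwise $H\succeq e_0I$, so that $\sum_x\rho_x\le Nf(e_0)\le1/n<\sum_xm_x$. But summing the equation gives $\sum_x(\rho_x-m_x)=\sum_xa_xv_x\ge0$. We may also assume that $Y=X\setminus Z$ is not empty.

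\emph{Step 1: the density decays away from $Z$.} Let $\xi_k$ be orthonormal eigenvectors of $H$ with eigenvalues $\lambda_k$, and put
\[
p_x=\sum_{\lambda_k\le e_0}\ \sum_{x(i)=x}|\xi_k(i)|^2\le b .
\]
If $x(i)\in Y$ and $\lambda_k\le e_0$, the eigenvalue equation gives $K_0|\xi_k(i)|\le|(H_0\xi_k)(i)|$. Each row of $H_0$ has Euclidean norm at most $c_0$, and a ball of radius $s$ has at most $\Delta^{s+1}$ sites. By the Cauchy--Schwarz inequality, for $x\in Y$,
\[
p_x\le\frac{bc_0^2}{K_0^2}\sum_{\dist(x,y)\le r}p_y\le(4\Delta)^{-r}\max_{\dist(x,y)\le r}p_y .
\]
This can be iterated $\lceil\dist(x,Z)/r\rceil$ times. The eigenvalues above $e_0$ contribute at most $bf(e_0)\le n^{-2}$ to $\rho_x$. Therefore
\begin{equation}\label{e:omega}
\rho_x\le\omega_x:=b\,(4\Delta)^{-\dist(x,Z)}+n^{-2}.
\end{equation}

\emph{Step 2: a weighted Poincar\'e inequality.} Let $u$ vanish on $Z$, and join each site to $Z$ by a shortest path. Then $u_x^2$ is at most $\dist(x,Z)$ times the sum of the squared differences of $u$ along this path. A given edge lies on the paths of at most $\Delta^{j+1}$ sites at distance $j$ from $Z$. Hence
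\begin{equation}\label{e:poinc}
\sum_x\omega_xu_x^2\le\Big(b\Delta\sum_{j\ge1}j4^{-j}+1\Big)\sum_{\text{edges }xy}(u_x-u_y)^2\le c_2\,u^TAu ,
\end{equation}
with $c_2$ independent of $n$ and $Z$.

\emph{Step 3: comparison.} The matrix $A$ has nonpositive off-diagonal entries and nonnegative row sums, and $v-K_1\le0$ on $Z$. So, componentwise on $Y$,
\[
A_{YY}(v-K_1\one)_Y\le(Av)_Y=(\rho-m)_Y\le\omega_Y .
\]
The inverse of $A_{YY}$ has nonnegative entries. With $B=\diag(\omega_Y)^{-1}A_{YY}$ we obtain
\[
(v-K_1\one)_Y\le A_{YY}^{-1}\omega_Y=\int_0^\infty e^{-tB}\one\,dt .
\]
The sign pattern of $B$ gives $0\le e^{-tB}\one\le\one$. Moreover, $B$ is self-adjoint for the inner product with weights $\omega_x$, and its spectrum lies in $[1/c_2,\infty)$ by \eqref{e:poinc}. Thus
\[
(e^{-tB}\one)_x\le\Big(\sum_y\omega_y/\omega_x\Big)^{1/2}e^{-t/c_2}\le(b+1)^{1/2}n^{3/2}e^{-t/c_2}.
\]
Integrating the smaller of the two bounds gives $v_x\le K_1+C\log n$. Since $T\le1$, we have $K_1\le K+C\log n$.
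\end{proof}

\subsection{Bounds for the response}

Both lemmas of this subsection use the fact that potentials commute, so that
\[
[H(v),U]=[H_0,U]\qquad\text{for every }v .
\]
Their constants are absolute, and they require no bound on $v$.

\begin{lemma}\label{l:ldos}
For all $u,v\in\R^X$,
\[
\Big|\chi_v(u)-\sum_xD_x(v)u_x^2\Big|\le\frac{\beta^3}{96}\,\|[H_0,U]\|_F^2 .
\]
\end{lemma}

\begin{proof}
In the eigenbasis of $H=H(v)$,
\[
\sum_xD_xu_x^2=\Tr(U^2g(H))=\sum_{i,j}|U_{ij}|^2\,\frac{g(\lambda_i)+g(\lambda_j)}2 .
\]
Compare this with \eqref{e:hess}. Since $|g''|\le\beta^3/8$, the error bound for the trapezoidal rule gives
\[
\Big|\bar g(\lambda_i,\lambda_j)-\frac{g(\lambda_i)+g(\lambda_j)}2\Big|\le\frac{\beta^3}{96}(\lambda_i-\lambda_j)^2 .
\]
Finally, $\sum_{i,j}|U_{ij}|^2(\lambda_i-\lambda_j)^2=\|[H,U]\|_F^2$.
\end{proof}

\begin{lemma}\label{l:stab}
Let $Q_v(u)=\sum_xD_x(v)u_x^2+\beta^3\|[H_0,U]\|_F^2$. For all $u,v,w\in\R^X$,
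\[
Q_{v+w}(u)\le e^{2\beta\|w\|_\infty}\,Q_v(u).
\]
\end{lemma}

\begin{proof}
Let $H=H(v+tw)$, $G=g(H)$, $\sigma(t)=\Tr(UGU)$ and $\zeta=\|[H_0,U]\|_F$. Then $Q_{v+tw}(u)=\sigma(t)+\beta^3\zeta^2$.

Put $\tau(\lambda)=\tanh(\beta\lambda/2)$, so that $g=\frac\beta4(1-\tau^2)$. The subtraction formula for $\tanh$ gives
\begin{equation}\label{e:id}
g(\lambda)-g(\lambda')=-\tanh\frac{\beta(\lambda-\lambda')}2\ \big(g(\lambda)\tau(\lambda')+\tau(\lambda)g(\lambda')\big).
\end{equation}
With $\theta_k=\pi(k+\frac12)$, the partial fraction expansion of $\tanh$ reads
\[
\frac{\tanh y}{y}=\sum_{k\ge0}\frac2{y^2+\theta_k^2}=\int_\R e^{iys}p(s)\,ds,\qquad p(s)=\sum_{k\ge0}\frac{e^{-\theta_k|s|}}{\theta_k}.
\]
Here $p\ge0$, $\int p=1$, and $\int|s|p(s)\,ds=\sum_k2\theta_k^{-3}\le1/\theta_0<1$. Define
\[
\widetilde W=\int_\R e^{is\beta H/2}\,W\,e^{-is\beta H/2}\,p(s)\,ds,\qquad B=\widetilde W\,\tau(H).
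\]
Then $\|B\|_2\le\|\widetilde W\|_2\le\|w\|_\infty$. In the eigenbasis of $H$, the entries of $dG/dt$ are those of $W$ multiplied by the divided differences of $g$. Hence \eqref{e:id} gives
\[
\frac{dG}{dt}=-\frac\beta2\,(GB+B^*G).
\]
It follows that
\begin{equation}\label{e:sigma}
|\sigma'|\le\beta\,|\Tr(UGBU)|\le\beta\,|\Tr(UGU\,B)|+\beta\,\|UG\|_F\,\|[B,U]\|_F .
\end{equation}
Since $UGU\succeq0$, the first trace on the right is at most $\|w\|_\infty\sigma$. Since $0\preceq G\preceq\frac\beta4I$, we have $\|UG\|_F^2\le\frac\beta4\sigma$.

For any Lipschitz function $\varphi$, the entries of $[\varphi(H),U]$ in the eigenbasis are $(\varphi(\lambda_i)-\varphi(\lambda_j))U_{ij}$. Therefore $\|[\varphi(H),U]\|_F\le{\rm Lip}(\varphi)\,\zeta$. We apply this to $\tau$ and to the two exponentials in $\widetilde W$, and use $[W,U]=0$. The result is
\[
\|[\tau(H),U]\|_F\le\tfrac\beta2\zeta,\qquad\|[\widetilde W,U]\|_F\le\beta\|w\|_\infty\zeta,\qquad\|[B,U]\|_F\le\tfrac32\beta\|w\|_\infty\zeta .
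\]
Substituting in \eqref{e:sigma},
\[
|\sigma'|\le\beta\|w\|_\infty\big(\sigma+\tfrac34\sigma^{1/2}\beta^{3/2}\zeta\big)\le2\beta\|w\|_\infty(\sigma+\beta^3\zeta^2).
\]
Gronwall's inequality on $0\le t\le1$ completes the proof.
\end{proof}

The residual $h$ in \eqref{e:M} is the gradient of the penalized functional
\[
\F_\nu(v)=\F(v)+\nu\sum_x\cosh v_x .
\]

\begin{proposition}\label{p:taylor}
Let $h$ and $M=M(v)$ be given by \eqref{e:M}. If $\|w\|_\infty\le\delta$, then
\begin{equation}\label{e:taylor}
h^Tw+\frac1{8\kappa}\,w^TMw\ \le\ \F_\nu(v+w)-\F_\nu(v)\ \le\ h^Tw+w^TMw .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:hess}, \eqref{e:comm} and Lemma~\ref{l:ldos}, at every point $v'$,
\begin{equation}\label{e:equiv}
\frac1{2\kappa}M(v')\preceq\nabla^2\F_\nu(v')\preceq M(v').
\end{equation}
Next, write
\[
u^TM(v')u=Q_{v'}(u)+\big(\kappa\,u^TAu-\beta^3\|[H_0,U]\|_F^2\big)+\nu\sum_xu_x^2\cosh v'_x .
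\]
The middle term is nonnegative and independent of $v'$. If $\|v'-v\|_\infty\le\delta$, the other two terms differ from their values at $v$ by a factor of at most $e^{2/3}<2$ in either direction, by Lemma~\ref{l:stab}. Hence $\frac1{4\kappa}M\preceq\nabla^2\F_\nu(v')\preceq2M$ on the segment from $v$ to $v+w$, and Taylor's formula gives \eqref{e:taylor}.
\end{proof}

\subsection{The clipped step}

The next lemma shows that \eqref{e:w} approximately minimizes a quadratic function on a box.

\begin{lemma}\label{l:step}
Let $M$ be symmetric, with nonpositive off-diagonal entries and nonnegative row sums. Suppose that $M\succeq\nu I$ and $\|M\|_\infty\le\Lambda$. For any $h$, the vector $w$ in \eqref{e:w} satisfies $\|w\|_\infty\le\delta$ and
\[
h^Tw+w^TMw\le\frac1J\,\min_{\|z\|_\infty\le\delta/3}\big(h^Tz+2z^TMz\big).
\]
\end{lemma}

\begin{proof}
Each $S_j$ has nonnegative entries and row sums at most $1$. So $\|S_j\|_\infty\le1$ and $\|w\|_\infty\le\delta$.

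The vector $y_j=\clip(-2t_jS_jh)$ minimizes the separable function
\[
q_j(y)=h^TS_jy+\frac{\|y\|_2^2}{4t_j}
\]
over $\|y\|_\infty\le\delta$. Since $\mu/(1+t\mu)^2\le1/(4t)$ for $\mu\ge0$, we have $S_jMS_j\preceq I/(4t_j)$. By convexity,
\begin{equation}\label{e:avg}
h^Tw+w^TMw\le\frac1J\sum_jq_j(y_j).
\end{equation}

Now let $\|z\|_\infty\le\delta/3$, and define
\[
z_0=t_0Mz,\qquad z_j=(I-S_{j-1})z\quad(1\le j\le J-2),\qquad z_{J-1}=(2I-S_{J-2})z .
\]
All these vectors have maximum norm at most $\delta$. We have $S_0t_0M=I-S_0$ and, because $t_j=2t_{j-1}$, also $S_j(I-S_{j-1})=S_{j-1}-S_j$. The sum $\sum_jS_jz_j$ therefore telescopes to $z$.

We claim that $\sum_j\|z_j\|_2^2/t_j\le7z^TMz$. It suffices to check this for a unit eigenvector of $M$, with eigenvalue $\mu\in[\nu,\Lambda]$. The first term is $t_0\mu^2\le\mu$. The last is at most $4/t_{J-1}\le4\nu\le4\mu$. With $s_j=t_{j-1}\mu$, the others add up to
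\[
\frac\mu2\sum_j\frac{s_j}{(1+s_j)^2}\le\frac\mu2\sum_j\min(s_j,s_j^{-1})\le2\mu ,
\]
since the $s_j$ form a geometric sequence of ratio $2$. This proves the claim. Consequently $\sum_jq_j(y_j)\le\sum_jq_j(z_j)\le h^Tz+2z^TMz$, and \eqref{e:avg} gives the lemma.
\end{proof}

\subsection{Proof of convergence}\label{s:conv}

\begin{proof}[Proof of Theorem~\ref{t:iter}]
The diagonal matrix with entries $m_{x(i)}/b_{x(i)}$ has density $m$. Inserting it in \eqref{e:dual} gives $\F\ge-c_0N$ everywhere. Also $\F_\nu(0)\le Cn$. On the set
\[
\mathcal L=\{v:\F_\nu(v)\le\F_\nu(0)+1\}
\]
we therefore have $\nu\cosh v_x\le Cn$ for all $x$. This has two consequences. First, $\|M(v)\|_\infty\le\Lambda$ on $\mathcal L$ for a suitable constant in the definition of $\Lambda$, because $D_x\le b\beta/4$. Thus Lemma~\ref{l:step} applies to $M(v)$. Second, $\|v\|_\infty=O(\log(n/\nu))=O(\ell)$ on $\mathcal L$. By Theorem~\ref{t:pot}, there is $R=O(\ell)$, $R\ge1$, such that $\|v-v^*\|_\infty\le R$ on $\mathcal L$.

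Let $v\in\mathcal L$, and let $w$ be the step \eqref{e:w}. Lemma~\ref{l:step} with $z=0$ and the upper bound in \eqref{e:taylor} show that $\F_\nu(v+w)\le\F_\nu(v)$. So the iterates stay in $\mathcal L$.

Put $\mathcal E(v)=\F_\nu(v)-\F_\nu(v^*)$ and $\bar z=(\delta/R)(v^*-v)$. Then $\|\bar z\|_\infty\le\delta$. The lower bound in \eqref{e:taylor} and convexity give
\[
h^T\bar z+\frac1{8\kappa}\bar z^TM\bar z\le\F_\nu(v+\bar z)-\F_\nu(v)\le-\frac\delta R\,\mathcal E(v).
\]
The vector $z=\bar z/(16\kappa)$ is admissible in Lemma~\ref{l:step}, and
\[
h^Tz+2z^TMz=\frac1{16\kappa}\Big(h^T\bar z+\frac1{8\kappa}\bar z^TM\bar z\Big).
\]
Using the upper bound in \eqref{e:taylor} once more, we conclude that
\begin{equation}\label{e:rate}
\mathcal E(v+w)\le(1-\alpha)\,\mathcal E(v),\qquad\alpha=\frac{\delta}{16\kappa RJ},\qquad\frac1\alpha=O(\beta^4\ell^2).
\end{equation}
Since $\mathcal E(0)\le Cn$, after $O(\beta^4\ell^3)$ steps we have $\mathcal E(v)\le\varepsilon/4$. By the choice of $\nu$,
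\[
\F(v)-\F(v^*)\le\mathcal E(v)+\nu\sum_x\cosh v_x^*\le\mathcal E(v)+\varepsilon/2 .
\]

It remains to allow for errors. Negative components of the computed $D$ are replaced by zero. The map $\clip$ is nonexpansive, $\|S_j\|_2\le1$, and $t_j$ and $\|h\|_2$ are at most $(n\beta/\varepsilon)^{O(1)}$. So $w$ depends on the computed quantities with a Lipschitz constant $(n\beta/\varepsilon)^{O(1)}$. The same bound holds for the Lipschitz constant of $\F_\nu$ within distance $1$ of $\mathcal L$. Errors of size $(\varepsilon/n\beta)^C$ thus change $\F_\nu(v+w)$ by at most $\eta$, where $\eta$ is any prescribed power of $\varepsilon/n\beta$. We take $\eta$ so small that $\eta$ times the number of steps is at most $\varepsilon/4$. Then the iterates stay in $\mathcal L$, and \eqref{e:rate} with an added term $\eta$ gives $\mathcal E(v)\le\varepsilon/2$ at the end.
\end{proof}

\subsection{Proof of the operation counts}

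We use two known results.

The first is Bernstein's theorem, which underlies the decay bounds of \cite{BBR}. Let $\varphi$ be analytic and bounded by $\mathcal M$ inside the ellipse with foci $\pm1$ and sum of semiaxes $\varrho>1$. Then its Chebyshev series, truncated at degree $k$, has error at most $2\mathcal M\varrho^{-k}/(\varrho-1)$ on $[-1,1]$.

The second is due to Spielman and Teng \cite{ST}. Let $B$ be a symmetric, diagonally dominant, positive definite matrix of order $n$ with $O(n)$ nonzero entries. Then a system $By=z$ can be solved with relative error $\eta$ in the $B$-norm in $O(n\log^{O(1)}n\,\log(1/\eta))$ expected operations.

\begin{proof}[Proof of Theorem~\ref{t:cost}]
Run the iteration with tolerance $\varepsilon^2/(2\beta)$, which changes $\ell$ only by a bounded factor. By \eqref{e:err}, the last iterate satisfies $\|P(v)-P^*\|_F\le\varepsilon/2$. By \eqref{e:dual}, $-\F(v)$ is within $\varepsilon/2$ of $\min E_T$.

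All Hamiltonians encountered have norm $O(\ell)$. The functions $f,g,\psi$ are analytic in the strip $|{\rm Im}\,\lambda|\le\pi/(2\beta)$, and are $O(\beta\ell)$ on its part with $|{\rm Re}\,\lambda|=O(\ell)$. After rescaling the spectrum to $[-1,1]$, Bernstein's theorem applies with $1/(\varrho-1)=O(\beta\ell)$. Polynomials of degree $k=O(\beta\ell^2)$ therefore approximate the three functions to within $(\varepsilon/n\beta)^C$.

A column of such a polynomial in $H(v)$ is supported in a ball of radius $rk$. By (A4), the three-term recurrence computes it in $O(k^{d+1})$ operations. So $\rho(v)$, $D(v)$ and $\F(v)$ cost $O(nk^{d+1})$ operations. Each step also needs $2J$ solves with the sparse diagonally dominant matrices $I+t_jM$, at a cost of $n\ell^{O(1)}$. Multiplying by the number of steps gives the stated bound.

For $\tilde P$ we take the polynomial approximation to $f(H(v))$, after an affine correction of the size of its error to bring its spectrum into $[0,1]$.
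\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Consider the problem at an inverse temperature $\beta\ge1$ to be chosen. A projector has zero entropy, so \eqref{e:dual} gives $\F(v^*)\ge-E_0(P_0)$. For $|\lambda|\ge\gamma$ we have $\psi(\lambda)\le\max(-\lambda,0)+Te^{-\beta\gamma}$. Together with $Av_0=\rho(P_0)-m$, this gives
\[
\F(v_0)\le\tfrac12v_0^TAv_0+m^Tv_0-\Tr(H(v_0)P_0)+TNe^{-\beta\gamma}=-E_0(P_0)+TNe^{-\beta\gamma}.
\]
Hence $\min E_T=-\F(v^*)$ is within $TNe^{-\beta\gamma}$ of $E_0(P_0)$, and $\F(v_0)-\F(v^*)\le TNe^{-\beta\gamma}$. By \eqref{e:err},
\[
\|P(v_0)-P^*\|_F^2\le\tfrac12Ne^{-\beta\gamma}.
\]
Also $\|P(v_0)-P_0\|_F^2\le Ne^{-2\beta\gamma}$. Take $\beta=\gamma^{-1}\log(16N/\varepsilon^2)$. Then $\|P^*-P_0\|_F\le\varepsilon/2$, and we apply Theorem~\ref{t:cost} with tolerance $\varepsilon/2$.
\end{proof}

\section{The vanishing gap case}\label{s:metal}

At zero temperature and without a gap, the density matrix decays slowly \cite[section 10]{BBR}. Nearly linear cost still holds if the accuracy is measured per site.

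\begin{theorem}\label{t:metal}
Assume {\rm(A1)--(A4)}. The ground state energy $\min E_0$ can be computed to within $\varepsilon n$ in $n\,\varepsilon^{-(d+5)}\log^{O(1)}(n/\varepsilon)$ expected operations. At the same cost one obtains a sparse matrix within Frobenius distance $\varepsilon$ of a density matrix $P$ with $E_0(P)\le\min E_0+\varepsilon n$.
\end{theorem}

\begin{proof}
The entropy term in \eqref{e:E} lies between $-TN\log2$ and $0$. Hence
\[
\min E_T\le\min E_0\le E_0(P^*)\le\min E_T+TN\log2 .
\]
Apply Theorem~\ref{t:cost} with $\beta=2b/\varepsilon$, and take $P=P^*$.
\end{proof}

\section{Other models}\label{s:other}

\subsection{Exchange and correlation}\label{s:xc}

The Kohn--Sham functional is $E_T+E_{xc}$. We assume that $E_{xc}$ is concave and continuously differentiable on $0\preceq P\preceq I$. We also assume that its gradient $V_{xc}(P)$ satisfies the conditions imposed on $H_0$ in (A2), and can be evaluated in $O(n)$ operations from the entries of $P$ of range at most $r$. Examples are the local exchange energy $-c\sum_x\rho_x^{4/3}$ and the screened Fock exchange $-\sum_{i,j}k_{ij}|P_{ij}|^2$, with bounded $k_{ij}\ge0$ of finite range. The total functional need not be convex.

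For a Hermitian matrix $B$, let $\mathcal S(B)$ be the minimizer of $E_T(P)+\Tr(BP)$. The Kohn--Sham equations are equivalent to $P=\mathcal S(V_{xc}(P))$.

\begin{theorem}\label{t:ks}
Under these assumptions and {\rm(A1)--(A4)}, one can compute a sparse matrix $0\preceq\tilde P\preceq I$ with
\[
\|\mathcal S(V_{xc}(\tilde P))-\tilde P\|_F\le\varepsilon\sqrt n
\]
in $n\,\beta^{d+6}\varepsilon^{-2}\ell^{O(1)}$ expected operations.
\end{theorem}

\begin{proof}
Let $B_0=0$. For $t\ge0$ let $P_{t+1}=\mathcal S(B_t)$. Use Theorem~\ref{t:cost}, with $H_0+B_t$ in place of $H_0$, to compute $\tilde P_{t+1}$ within distance $\eta$ of $P_{t+1}$. Put $B_{t+1}=V_{xc}(\tilde P_{t+1})$. For $t\ge1$, inequality \eqref{e:strong} and concavity give
\begin{align*}
E_T(P_{t+1})+\Tr(B_tP_{t+1})+2T\|P_{t+1}-P_t\|_F^2&\le E_T(P_t)+\Tr(B_tP_t),\\
E_{xc}(\tilde P_{t+1})&\le E_{xc}(\tilde P_t)+\Tr\big(B_t(\tilde P_{t+1}-\tilde P_t)\big).
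\end{align*}
Adding these, we find that $L_t=E_T(P_t)+E_{xc}(\tilde P_t)$ satisfies
\[
L_{t+1}\le L_t-2T\|P_{t+1}-P_t\|_F^2+2\eta c_0\sqrt N .
\]
Now $P_1$ minimizes $E_T$, and $E_{xc}$ varies by at most $c_0N$. So $L_t\ge L_1-c_0N$ for all $t$. Among $t=1,\dots,k$ there is therefore an index with
\[
\|P_{t+1}-P_t\|_F^2\le C\beta\,(n/k+\eta\sqrt n).
\]
Take $k=\lceil C'\beta\varepsilon^{-2}\rceil$ and $\eta=\varepsilon^2/(C'\beta)$, with $C'$ large. Return the $\tilde P_t$ for which $\|\tilde P_{t+1}-\tilde P_t\|_F$ is smallest.
\end{proof}

\begin{remark}
A repulsive on-site term $\frac12\sum_xk_xq_x^2$, with $c_0^{-1}\le k_x\le c_0$, is already covered by \eqref{e:E}. Attach a new site to $x$ by one edge of weight $1/k_x$, and move the orbitals and the charge $m_x$ to it. In particular, Theorem~\ref{t:ks} needs $E_{xc}$ to be concave only after such a term has been subtracted.
\end{remark}

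\begin{remark}
For general concave $E_{xc}$ one cannot hope for an analogue of Theorem~\ref{t:gap} that finds the global minimum. Take $H_0=0$, two orbitals per site and $m_x=1$, and let $s_x\in[-1,1]$ be the difference of the two occupation numbers at $x$. Let $E_{xc}=-\sum(s_x\pm s_y)^2$, summed over a chosen set of edges with chosen signs. Minimizing $E_0+E_{xc}$ then amounts to finding the ground state of an Ising spin glass, which is NP-hard on three-dimensional grids \cite{Bar}.
\end{remark}

\subsection{Other discretizations of the Coulomb kernel}\label{s:kernel}

The sign pattern of $A$ was used in Theorem~\ref{t:pot} and Lemma~\ref{l:step}, but it is enough to have it for a comparison matrix. Below, $A^+$ denotes the pseudoinverse.

\begin{proposition}
Let $\hat A$ be of the form \eqref{e:A} and satisfy {\rm(A1)}. Let $A$ be any symmetric matrix with
\[
c_0^{-1}\hat A\preceq A\preceq c_0\hat A,\qquad\|A^+-\hat A^+\|_\infty\le K,
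\]
which can be applied to a vector in $n\log^{O(1)}n$ operations. Then Theorems \ref{t:iter}--\ref{t:gap}, \ref{t:metal} and \ref{t:ks} hold for $A$, with $K$ added to each logarithm in the bounds on steps and operations.
\end{proposition}

\begin{proof}
The two matrices have the same null space. Put $q=\rho(v^*)-m$, $v^{\rm ext}=(A^+-\hat A^+)q$ and $\hat v=v^*-v^{\rm ext}$. Then $\hat A\hat v=q=\rho(\hat v+v^{\rm ext})-m$ and $\|v^{\rm ext}\|_\infty\le bK$. Theorem~\ref{t:pot} gives $\|v^*\|_\infty\le2bK+C\log n$, and we take this as $R_0$.

In \eqref{e:M}, keep $A$ in the residual, but use $\hat A$ in the preconditioner, with $\kappa=c_0+c_1\beta^3$. Then \eqref{e:equiv} holds with $2c_0\kappa$ in place of $2\kappa$. The rest of section~\ref{s:proofs} is unchanged apart from constants and the value of $\log(1/\nu)$, which is now $O(\ell+K)$.
\end{proof}

An example is the periodic Coulomb kernel in Fourier representation. On a periodic grid of side $L$ in dimension $d$, let $A$ have symbol $|k|^2$ for $k\in[-\pi,\pi)^d$. Let $\hat A$ be the finite difference Laplacian, with symbol $\sum_j4\sin^2(k_j/2)$. The ratio of the two symbols lies between $1$ and $\pi^2/4$. The symbol of $A^+-\hat A^+$ is bounded, and its derivatives of order $s$ are $O(|k|^{-s})$. Summation by parts in each variable writes it as a combination of indicator functions of boxes, with coefficients of total size $O(\log L)$. Each indicator is the symbol of a product of Dirichlet kernels, of norm $O(\log^dL)$. Hence $K=O(\log^{d+1}L)$, and the cost remains nearly linear.

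\section{Conclusions and open problems}\label{s:concl}

The decay bounds of \cite{BBR} justify linear scaling for a given Hamiltonian. We have shown that linear scaling, up to logarithms, survives self-consistency with unscreened Coulomb forces, for all systems in our class at positive temperature and for all insulators. The short-range quantum part of the problem is handled by decay. The long-range part is handled by an elliptic equation whose coefficient is the local density of states.

The results have definite limits. They concern discrete models in an orthonormal basis, and the constants depend on $\|H_0\|_2$, hence on the mesh size. Bounds uniform in the continuum limit would require a replacement for the symmetry between electrons and holes used in Theorem~\ref{t:pot}. Logarithmic dependence on the accuracy is proved only for the convex model, with a gap or at positive temperature. For metals at zero temperature, and in the presence of nonconvex exchange-correlation terms, our bounds are polynomial in $1/\varepsilon$. It would be valuable to know whether a stable Kohn--Sham minimum has a basin of attraction of size-independent radius in the maximum norm. Finally, the powers of $\beta$ and $\ell$ are probably far from optimal, and we have not tested the iteration numerically.

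\begin{thebibliography}{99}\small

\bibitem{ALOW} Z. Allen-Zhu, Y. Li, R. Oliveira, and A. Wigderson, \emph{Much faster algorithms for matrix scaling}, in Proc. 58th IEEE FOCS, 2017.

\bibitem{Bar} F. Barahona, \emph{On the computational complexity of Ising spin glass models}, J. Phys. A, 15 (1982).

\bibitem{BBR} M. Benzi, P. Boito, and N. Razouk, \emph{Decay properties of spectral projectors with applications to electronic structure}, SIAM Rev., 55 (2013); arXiv:1203.3953.

\bibitem{BPX} J. H. Bramble, J. E. Pasciak, and J. Xu, \emph{Parallel multilevel preconditioners}, Math. Comp., 55 (1990).

\bibitem{CaiL} Y. Cai and M. Lindsey, \emph{Toward optimal-scaling DFT: stochastic Hartree theory in the thermodynamic and complete basis set limits at arbitrary temperature}, preprint, 2025.

\bibitem{CKL} E. Canc\`es, G. Kemlin, and A. Levitt, \emph{Convergence analysis of direct minimization and self-consistent iterations}, SIAM J. Matrix Anal. Appl., 42 (2021).

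\bibitem{CLB} E. Canc\`es and C. Le Bris, \emph{Can we outperform the DIIS approach for electronic structure calculations?}, Int. J. Quantum Chem., 79 (2000).

\bibitem{CL} E. Canc\`es and M. Lewin, \emph{The dielectric permittivity of crystals in the reduced Hartree--Fock approximation}, Arch. Ration. Mech. Anal., 197 (2010).

\bibitem{CMTV} M. B. Cohen, A. Madry, D. Tsipras, and A. Vladu, \emph{Matrix scaling and balancing via box constrained Newton's method and interior point methods}, in Proc. 58th IEEE FOCS, 2017.

\bibitem{Els} M. Elstner et al., \emph{Self-consistent-charge density-functional tight-binding method for simulations of complex materials properties}, Phys. Rev. B, 58 (1998).

\bibitem{Ett} S. Etter, \emph{Incomplete selected inversion for linear-scaling electronic structure calculations}, arXiv:2001.06211.

\bibitem{Goe} S. Goedecker, \emph{Linear scaling electronic structure methods}, Rev. Mod. Phys., 71 (1999).

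\bibitem{Has} M. B. Hastings, \emph{Quantum belief propagation: an algorithm for thermal quantum systems}, Phys. Rev. B, 76 (2007).

\bibitem{HL} M. F. Herbst and A. Levitt, \emph{Black-box inhomogeneous preconditioning for self-consistent field iterations in density functional theory}, J. Phys.: Condens. Matter, 33 (2021).

\bibitem{Ker} G. P. Kerker, \emph{Efficient iteration scheme for self-consistent pseudopotential calculations}, Phys. Rev. B, 23 (1981).

\bibitem{Kohn} W. Kohn, \emph{Density functional and density matrix method scaling linearly with the number of atoms}, Phys. Rev. Lett., 76 (1996).

\bibitem{LeB} C. Le Bris, \emph{Computational chemistry from the perspective of numerical analysis}, Acta Numer., 14 (2005).

\bibitem{Lev} A. Levitt, \emph{Screening in the finite-temperature reduced Hartree--Fock model}, Arch. Ration. Mech. Anal., 238 (2020).

\bibitem{LY} L. Lin and C. Yang, \emph{Elliptic preconditioner for accelerating the self-consistent field iteration in Kohn--Sham density functional theory}, SIAM J. Sci. Comput., 35 (2013).

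\bibitem{LWWUY} X. Liu, Z. Wen, X. Wang, M. Ulbrich, and Y. Yuan, \emph{On the analysis of the discretized Kohn--Sham density functional theory}, SIAM J. Numer. Anal., 53 (2015).

\bibitem{MB} J. E. Moussa and A. D. Baczewski, \emph{Assessment of localized and randomized algorithms for electronic structure}, arXiv:1812.05264.

\bibitem{Nier} F. Nier, \emph{A variational formulation of Schr\"odinger--Poisson systems in dimension $d\le3$}, Comm. Partial Differential Equations, 18 (1993).

\bibitem{ST} D. A. Spielman and S.-H. Teng, \emph{Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems}, SIAM J. Matrix Anal. Appl., 35 (2014).

\bibitem{Tho} J. Thomas, \emph{Locality of interatomic interactions in self-consistent tight binding models}, J. Nonlinear Sci., 30 (2020).

\bibitem{WCBB} Z. Wang, G.-W. Chern, C. D. Batista, and K. Barros, \emph{Gradient-based stochastic estimation of the density matrix}, arXiv:1711.10570.

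\bibitem{YR} A. L. Yuille and A. Rangarajan, \emph{The concave-convex procedure}, Neural Comput., 15 (2003).

\end{thebibliography}

\end{document}
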